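\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\sm}{\setminus}
\newcommand{\rk}{\text{\rm rk}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\res}{{\restriction}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
  \begin{minipage}[c]{0.85\textwidth}\em #2\end{minipage}
  \end{equation}}

\title{Reconstruction of rayless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that a rayless graph with infinitely many edges is determined
  by its edge-deleted subgraphs. Its vertex-deleted subgraphs need not
  determine it, but they do so up to mutual embeddability: Halin's
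  reconstruction conjecture holds for rayless graphs.
\end{abstract}

\section{Introduction}

A finite graph $G$ is conjectured to be determined, with a few small
exceptions, by its \emph{vertex-cards} $G-v$, and also by its
\emph{edge-cards} $G-e$; see Kelly~\cite{Kelly} and Harary~\cite{Harary}.
For infinite graphs both statements fail. For example, all vertex-cards
of the $\aleph_0$-regular tree are isomorphic to those of the forest
formed by two such trees~\cite{FGH}. Two graphs \emph{have the same}
vertex-cards, or edge-cards, if every such card of either graph is
isomorphic to such a card of the other. A graph is \emph{reconstructible}
if it is isomorphic to every graph that has the same vertex-cards with
the same multiplicities. \emph{Edge-reconstructible} graphs are defined
analogously.

The two graphs in our example are \emph{strong twins} in the sense
of~\cite{BBDS}: they are not isomorphic, but each is isomorphic to an
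induced subgraph of the other. Halin conjectured that infinite graphs
with the same vertex-cards, counted with multiplicity, always embed in
each other; see~\cite{NW}. Infinite graphs that are not
edge-reconstructible were found by Thomassen~\cite{Thomassen} and by
Andreae~\cite{Andreae}, who conjectured that no locally finite graph with
infinitely many edges is among them. Bowler, Erde, Heinig, Lehner and
Pitz~\cite{BEHLP1} refuted both conjectures with a single pair of trees
of maximum degree three.

So local finiteness does not help with either problem. We solve both
under the other classical finiteness condition, that of containing no
infinite path. Such graphs are called \emph{rayless}.

\begin{theorem}\label{main}
  Let $G$ be an infinite rayless graph, and let $H$ be any graph.
  \begin{enumerate}[\rm(i)]
  \item If $G$ has infinitely many edges, and $G$ and $H$ have the same
    edge-cards, then $G$ and $H$ are isomorphic.
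  \item If $G$ and $H$ have the same vertex-cards, then they are
    isomorphic or strong twins.
  \end{enumerate}
\end{theorem}

\noindent
The graphs may have any cardinality, and neither statement uses the
multiplicities of the cards. The case that (i) leaves out, of graphs with
finitely many edges, contains the finite conjecture, about which we prove
nothing.

\medbreak

The difference between the two conclusions is unavoidable, even if
multiplicities are given and the graphs are highly connected:

\begin{proposition}\label{example}
  For every $k\ge1$ there is a countable $k$-connected rayless graph that
  is not reconstructible.
\end{proposition}

\noindent
The reason is that deleting an edge splits a component into at most two
parts, while deleting a vertex can produce any number. We shall see,
however, that an infinite rayless graph is reconstructible unless it is
isomorphic to a proper induced subgraph of itself.

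\medbreak

Infinite reconstruction is surveyed by Nash-Williams~\cite{NW}. Most
positive results concern locally finite graphs with few ends;
see~\cite{BEHLP2} for these results and their limits. The work closest to
ours is that of Andreae and Schmidt~\cite{AS}, who studied rayless forests
and proved that infinite rayless trees are reconstructible. We claim no
novelty for the special case of forests. For rayless graphs in general,
neither part of Theorem~\ref{main} appears to have been known. The example
behind Proposition~\ref{example} hides a finite difference among
infinitely many copies, as non-reconstructible forests have done
since~\cite{HSS}.

Our method comes from the proof by Bonato, Bruhn, Diestel and
Spr\"ussel~\cite{BBDS} that a rayless graph has no twin or infinitely
many. They observe that the relevant maps can only permute a canonical
finite set of vertices, the kernel, and they compare graphs by counting
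the components attached to this set. Permutations of a finite set are a
real obstacle in reconstruction: Ivanov~\cite{Ivanov} uses them to build
non-isomorphic finite graphs that share an arbitrarily large fraction of
their cards. We shall therefore consider all labellings of the kernel at
once, enlarging the labelled set when necessary, and look for a card that
belongs to only one of the labelled graphs. For~(ii) we also use the
maximal-component argument that goes back to Kelly's treatment of
disconnected graphs~\cite{Kelly}.

\medskip
Section~\ref{tools} describes kernels and the way we count components.
Theorem~\ref{main} and Proposition~\ref{example} are proved in
Section~\ref{proofs}.

\section{Kernels and pieces of rayless graphs}\label{tools}

Graphs are simple, and our terminology follows~\cite{Diestel}. The
following notion is due to Schmidt~\cite{Schmidt}.

\begin{definition}
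  Finite graphs have \emph{rank} $0$. A graph $G$ that has no rank below
  an ordinal $\alpha>0$ has \emph{rank} $\alpha$ if there is a finite set
  $S$ of vertices such that all components of $G-S$ have ranks
  below~$\alpha$. We then write $\rk(G)=\alpha$ and call every such set
  $S$ \emph{reducing}.
\end{definition}

We use the following standard facts; see~\cite{Schmidt,Halin}
and~\cite[Section~2]{BBDS}.
\begin{itemize}
\item A graph has a rank if and only if it is rayless.
\item Taking a subgraph does not increase the rank, and deleting finitely
  many vertices does not change it. The rank of a disjoint union of
  finitely many graphs is the largest of their ranks.
\item The reducing sets of an infinite rayless graph $G$ are exactly the
  finite supersets of one set $K(G)$, the \emph{kernel} of $G$. If $G$ is
  connected, then $K(G)\ne\emptyset$.
\end{itemize}
By the second fact, $G-K(G)$ has infinitely many components.

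\begin{lemma}\label{kernel}
  Let $G$ be an infinite rayless graph. Then all cards of $G$ have the
  same rank as $G$, and $K(G-v)=K(G)\sm\{v\}$ and $K(G-e)=K(G)$ for all
  vertices $v$ and edges~$e$.
\end{lemma}

\begin{proof}
  If $u$ is an end of $e$, then $G-u\subseteq G-e\subseteq G$, so the
  ranks agree. A set $S\subseteq V(G-v)$ is reducing for $G-v$ if and only
  if $S\cup\{v\}$ is reducing for $G$. Finally, let $S$ be finite. If $e$
  lies in a component $C$ of $G-S$, then $\rk(C)=\rk(C-e)$ is the larger
  of the ranks of the at most two components of $C-e$. Hence $G$ and
  $G-e$ have the same reducing sets.
\end{proof}

For a finite graph $C$ we put $K(C):=V(C)$. The \emph{height} of a
non-empty connected rayless graph $C$ is the pair
\[
  h(C):=\bigl(\rk(C),|K(C)|\bigr).
\]
Heights are compared lexicographically, so they are well-ordered. Note
that every component of $C-K(C)$ has smaller height than $C$.

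\begin{lemma}\label{height}
  Let $e$ be an edge of a connected rayless graph $C$. Then every
  component of $C-e$ has height at most $h(C)$. At most one has height
  $h(C)$, and such a component has the same kernel as~$C$.
\end{lemma}

\begin{proof}
  This is clear if $C$ is finite, and follows from Lemma~\ref{kernel} if
  $C-e$ is connected. Otherwise $K(C)=K(C-e)$ is the union of the kernels
  of those components of $C-e$ that have rank $\rk(C)$. If both components
  have this rank, then both kernels are non-empty, so both are smaller
  than $K(C)$. If only one has, then its kernel is $K(C)$.
\end{proof}

Let $S$ be a finite set. An \emph{$S$-graph} is a rayless graph whose
vertex set includes $S$. An \emph{$S$-isomorphism} is an isomorphism that
fixes $S$ pointwise, and we write $G\cong_S H$ if there is one from $G$
to~$H$. A \emph{piece} of an $S$-graph $G$ consists of a component $C$ of
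$G-S$, the set $S$, and all edges between $C$ and $S$. Its \emph{kernel}
and \emph{height} are those of $C$, and its \emph{type} is its
$S$-isomorphism class. The \emph{multiplicity} $m_G(A)$ of a type $A$ is
the number of pieces of $G$ of that type. For a piece $D$ we write
$m_G(D)$ for the multiplicity of its type. As in~\cite{BBDS}, isomorphisms
can be assembled piece by piece:
\claim{iso}{$G\cong_S H$ if and only if $G[S]=H[S]$ and $m_G=m_H$.}

Every edge $e$ of $G$ outside $G[S]$ lies in exactly one piece $D$.
Deleting $e$ replaces $D$ with the one or two pieces of $D-e$, and the
conclusions of Lemma~\ref{height} hold for these. (They are trivial if $e$
has an end in $S$.) If $Y$ is a family of pieces, then $G+Y$ denotes the
$S$-graph obtained by adding new copies of them to $G$, glued along~$S$.

We shall often restrict multiplicities to a finite set $T$ of types and
compare the resulting vectors in $\N^T$. We do this in a total order that
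is preserved by adding a fixed vector, such as a lexicographic order. In
any such order:
\claim{lead}{if $g+x=g'+x'$, and either $g'\le g$ and $x'\le x$, or
  $g'\ge g$ and $x'\ge x$, then $g=g'$.}

\section{The proofs}\label{proofs}

We begin with edge-cards. Let $K\subseteq S$ be finite sets. The set $K$
will be the kernel of the graph to be reconstructed, while $S$ will grow
during an induction.

An edge $e$ in a piece $D$ of an $S$-graph $G$ is \emph{soft} if
$m_{G-e}(D)\ge m_G(D)$. This happens in two cases. If $m_G(D)$ is
infinite, let $Y$ consist of the pieces of $D-e$. If $m_G(D)$ is finite,
then one piece of $D-e$ must have the type of $D$; let $Y$ consist of the
other piece, if there is one. In both cases
\[
  G-e\cong_S G+Y,
\]
and we say that $e$ \emph{adds} the pieces in $Y$. In the second case an
added piece has smaller height than $D$, by Lemma~\ref{height}.

A piece is \emph{loose} if none of its edges has an end in $S\sm K$. An
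$S$-graph is \emph{rich} if infinitely many of its loose pieces contain a
soft edge. We write
\[
  G\red H
\]
if a graph $S$-isomorphic to $H$ can be obtained from $G$ by first
deleting finitely many edges and then removing finitely many loose pieces
(keeping the vertices of $S$). This relation is reflexive and transitive,
and $G\red H$ implies $G+Y\red H+Y$. If $G\red H$, then $m_G$ and $m_H$
differ on only finitely many types, and both are finite on those.

An edge $e$ of $G$ is \emph{reversible} if $G-e\red G$. A reversible edge
cannot lie in $G[S]$, so it lies in a piece. Every soft edge in a loose
piece is reversible, since the pieces it adds are loose. Moreover,
\claim{transfer}{if $G\red H\red G$, if $e$ is a soft reversible edge in
  a piece $D$ of $G$, and if $H$ has a piece of the type of $D$, then the
  corresponding edge $e'$ of that piece is soft and reversible in $H$,
  and adds pieces of the same types as~$e$.}
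Indeed, $m_G(D)$ is infinite if and only if $m_H(D)$ is. So $e'$ is soft
and adds the same family $Y$ as $e$, and
\[
  H-e'\cong_S H+Y\red G+Y\cong_S G-e\red G\red H.
\]

\begin{lemma}\label{mainlem}
  Let $\F$ be a finite non-empty set of rich $S$-graphs, no two of which
  are $S$-isomorphic. Let $\eta$ be a height such that every type of
  height at least $\eta$ has the same multiplicity in all graphs of $\F$.
  Then there are $G\in\F$ and an edge $e$ of $G$ such that
  \begin{enumerate}[\rm(a)]
  \item $e$ is reversible;
  \item if $e$ lies in a piece of height at least $\eta$, then $e$ is
    soft; and
  \item no other graph in $\F$ has an edge-card that is $S$-isomorphic
    to $G-e$.
  \end{enumerate}
\end{lemma}

Only (c) is needed for the theorem; (a) and (b) serve the induction. We
first show how the lemma is applied. If $G$ is an infinite rayless graph
and $|K|=|K(G)|$, then a \emph{labelling} of $G$ is a $K$-graph obtained
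by renaming the vertices of $K(G)$ as the elements of~$K$.

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
  As the edge-cards of $H$ are rayless and have infinitely many edges, the
  same is true of $H$. By Lemma~\ref{kernel}, every isomorphism
  $G-e\to H-f$ maps $K(G)$ onto $K(H)$. Let $S=K$ be a set of this size,
  and let $\F$ contain one graph from each $K$-isomorphism class of
  labellings of $G$ or $H$. Suppose that $G$ and $H$ are not isomorphic.
  Then
  \claim{shared}{every edge-card of a graph in $\F$ is $K$-isomorphic to
    an edge-card of another graph in $\F$.}
  Call two graphs in $\F$ equivalent if their multiplicities differ on
  only finitely many types and are finite on those. Graphs with
  $K$-isomorphic edge-cards are equivalent. So we may replace $\F$ with
  one equivalence class and retain~\eqref{shared}. Let $T$ be the finite
  set of types whose multiplicity is not constant on $\F$.

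  If all graphs in $\F$ are rich, then Lemma~\ref{mainlem}, with $\eta$
  greater than the heights of all their pieces,
  contradicts~\eqref{shared}. So some $L_0\in\F$ is not rich. As $S=K$,
  this means that only finitely many pieces of $L_0$ contain a soft edge.

  On the other hand, infinitely many pieces of $L_0$ contain an edge.
  Otherwise their union with $L_0[K]$ would be a graph of smaller rank than
  $L_0$, and infinite, as it contains all edges of $L_0$. Since $L_0$
  arises from this graph by adding isolated vertices, its reducing sets
  would show that $L_0$ has that smaller rank too.

  Thus infinitely many pieces of $L_0$ have an edge but no soft edge. Their
  types have finite multiplicity, so one of them, $D$ say, has its type
  outside $T$. All graphs in $\F$ have the same finite positive number of
  pieces of this type, and no edge in such a piece is soft.

  For an edge $e$ of $D$, let $x(e)\in\N^T$ count the pieces of $D-e$ of
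  each type in $T$. Only finitely many vectors occur. Choose $e$ with
  $x(e)$ lexicographically greatest, choose $L\in\F$ with $m_L\res T$
  lexicographically greatest, and regard $D$ as a piece of $L$. Let
  $L-e\cong_K L'-f$ with $L'\in\F$. Then $m_{L'-f}(D)<m_{L'}(D)$, so $f$
  lies in a piece of the type of $D$. Identifying that piece with $D$, we
  obtain
  \[
    m_L\res T+x(e)=m_{L'}\res T+x(f).
  \]
  Hence $m_L=m_{L'}$ by~\eqref{lead}. As $e$ and $f$ lie in pieces, we also
  have $L[K]=L'[K]$. So $L=L'$ by~\eqref{iso},
  contradicting~\eqref{shared}.
\end{proof}

To prove the lemma, we look at the highest pieces in which the graphs
differ. If a soft reversible edge adds a piece at least that high whose
type has finite multiplicity, then an extremal choice yields the desired
card. If not, we add the kernels of those highest pieces to $S$ and apply
induction.

\begin{proof}[Proof of Lemma~\ref{mainlem}]
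  We use induction on $\eta$, for all finite sets $S\supseteq K$
  simultaneously.

  The relation $\red$ is a quasi-order on the finite set $\F$. So it has an
  equivalence class $\F_0$ such that $H\red G\in\F_0$ with $H\in\F$ implies
  $H\in\F_0$. If $e$ is reversible in $G$ and $H-f\cong_S G-e$, then
  $H\red G$. It therefore suffices to prove the lemma for $\F_0$, and we
  may assume that
  \claim{mutual}{$G\red H$ for all $G,H\in\F$.}
  In particular, all graphs in $\F$ induce the same graph on $S$. It also
  follows that
  \claim{partner}{if $G,H\in\F$ and $G-e\cong_S H-f$, where $e$ is
    reversible, then $f$ is reversible,}
  since $H-f\red G\red H$.

  If $\F$ consists of a single graph, let $e$ be any soft edge in a loose
  piece. So assume that $|\F|\ge2$. Call a type, or a piece of that type,
  \emph{rare} if its multiplicity in the graphs of $\F$ is finite, possibly
  zero. By~\eqref{mutual}, this does not depend on the graph. Let $T$ be
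  the set of types whose multiplicity is not constant on $\F$.
  By~\eqref{iso} and~\eqref{mutual}, it is a finite non-empty set of rare
  types. Let $\zeta$ be the greatest height of a type in $T$. Then
  $\zeta<\eta$.

  \medbreak
  Assume first that some graph in $\F$ has a soft reversible edge $e_0$
  that adds a piece of a rare type $A_0$ of height $\zeta'\ge\zeta$. Put
  $T':=T\cup\{A_0\}$. The piece containing $e_0$ does not have its type in
  $T'$: otherwise it would be rare and of height at most $\zeta'$, and
  $e_0$ could only add a piece of smaller height.

  For $x\in\N^{T'}$ let $w(x)$ be the sum of the coordinates of $x$ at the
  types of height $\zeta'$. Order $\N^{T'}$ first by $w$ and then
  lexicographically. Consider all soft reversible edges, in graphs of
  $\F$, that lie in pieces with types outside $T'$. For each such edge take
  the vector that counts the pieces it adds of each type in $T'$, and let
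  $X$ be the set of these vectors. Then $X$ is finite.
  By~\eqref{transfer}, every vector in $X$ is realised by such an edge in
  every graph of $\F$.

  Let $x$ be the greatest element of $X$. Because of $e_0$ we have
  $w(x)\ge1$. Choose $G\in\F$ with $m_G\res T'$ greatest, and an edge $e$
  of $G$ that realises $x$. Then (a) and (b) hold.

  To prove (c), let $G-e\cong_S H-f$ with $H\in\F$. By~\eqref{partner}, the
  edge $f$ is reversible; let $D$ be its piece. If the type of $D$ were in
  $T'$, then $D$ would have height at most $\zeta'$, and
  Lemma~\ref{height} would give
  \[
    w(m_{H-f}\res T')\le w(m_H\res T')\le w(m_G\res T')<w(m_{G-e}\res T'),
  \]
  which is impossible. So the type of $D$ is not in $T'$, and
  \[
    m_{H-f}(D)=m_{G-e}(D)\ge m_G(D)=m_H(D).
  \]
  Thus $f$ is soft and realises some $x'\in X$. Now
  $m_G\res T'+x=m_H\res T'+x'$, so $H=G$ by~\eqref{lead} and~\eqref{iso}.

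  \medbreak
  From now on we may therefore assume that
  \claim{nocreate}{no soft reversible edge of a graph in $\F$ adds a rare
    piece of height at least $\zeta$.}
  Call a piece of a graph in $\F$ a \emph{top piece} if it has height
  $\zeta$ and its type lies in $T$. Let $n\ge1$ be the largest number of
  top pieces of a graph in $\F$, and let $\F'$ be the set of graphs that
  attain it. The kernels of all top pieces have the same size,
  $k$ say. Form $S^*$ by adding $nk$ new elements to $S$. An
  \emph{expansion} of $G\in\F'$ is an $S^*$-graph obtained from $G$ by
  renaming the vertices in the kernels of its top pieces as the elements
  of $S^*\sm S$. Let $\F^*$ contain one graph from each $S^*$-isomorphism
  class of expansions of graphs in $\F'$.

  An expansion of $G$ has two kinds of pieces. Those of the first kind are
  the non-top pieces of $G$, with the elements of $S^*\sm S$ added as
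  isolated vertices. Those of the second kind arise from the top pieces;
  they have height less than $\zeta$, and each has an edge to $S^*\sm S$.
  So a piece of the first kind has the same multiplicity as in $G$, is
  loose if it was loose in $G$, and has the same soft edges. It follows
  that the graphs in $\F^*$ are rich, and that every type of height at
  least $\zeta$ has the same multiplicity in all of them.

  By the induction hypothesis for $S^*$ and $\zeta$, there are
  $G^*\in\F^*$ and an edge $e$ of $G^*$ that satisfy (a)--(c) for $\F^*$
  and $\zeta$. Let $G^*$ be an expansion of $G\in\F'$, and identify the two
  graphs. We show that $G$ and $e$ are as required. Unless $S^*$ or $G^*$
  is mentioned, all notions refer to $S$.

  A loose piece with respect to $S^*$ is also a loose piece with respect
  to $S$. So $e$ is reversible in $G$, which is (a). If $e$ lies in a
  non-top piece of $G$ of height at least $\zeta$, then it is soft in
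  $G^*$, and hence in $G$. As $\zeta<\eta$, this proves (b).

  For $H\in\F$ and an edge $f$ of $H$, let $P(H,f)$ be the set of rare
  pieces of $H-f$ of height $\zeta$ that are contained in top pieces of
  $H$. By Lemma~\ref{height}, each top piece contains at most one element
  of $P(H,f)$, and if it contains one then the two have the same kernel.
  We claim that
  \claim{full}{$|P(G,e)|=n$.}
  This is clear unless $e$ lies in a top piece $B$ of $G$. Since $e$ is
  reversible in $G^*$, there are edges $e=e_1,\dots,e_\ell$ such that
  deleting them, and then some pieces that are loose with respect to
  $S^*$, turns $G^*$ into an $S^*$-isomorphic graph. Put
  $G_i:=G-\{e_1,\dots,e_i\}$. Then $G\red G_i\red G$ for all $i$, so the
  rare types are exactly the types of finite multiplicity in~$G_i$.

  The $S^*$-isomorphism fixes the kernel of $B$ pointwise. Hence this
  kernel lies in one piece $B_\ell$ of $G_\ell$, and $B_\ell$ has the same
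  type as $B$. Let $B_i$ be the piece of $G_i$ that contains $B_\ell$, so
  that $B_0=B$. By Lemma~\ref{height} the heights of $B_0,\dots,B_\ell$ do
  not increase, so they all equal $\zeta$. If $B_1$ is rare,
  then~\eqref{full} holds. If not, then since $B_\ell$ is rare, there is an
  $i$ such that $B_i$ is rare but $B_{i-1}$ is not. Then $e_i$ lies in
  $B_{i-1}$. It is a soft reversible edge of $G_{i-1}$, and it adds $B_i$.
  As $G$ has infinitely many pieces of the type of $B_{i-1}$, we obtain
  from~\eqref{transfer} a soft reversible edge of $G$ that adds a piece of
  the type of $B_i$. This contradicts~\eqref{nocreate} and
  proves~\eqref{full}.

  For a rare type $A$ of height at least $\zeta$, let $r(A):=0$ if
  $A\in T$, and let $r(A)$ be the common multiplicity of $A$ in the graphs
  of $\F$ otherwise. Call a reversible edge $f$ of $H\in\F$ \emph{tame} if
  it lies in a top piece, lies in a piece of height less than $\zeta$, or
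  is soft. Then
  \claim{count}{if $f$ is tame and $A$ is a rare type of height at least
    $\zeta$, then $m_{H-f}(A)$ is the sum of $r(A)$ and the number of
    pieces of type $A$ in $P(H,f)$.}
  For the first two kinds of tame edge this follows from
  Lemma~\ref{height}. For any other tame edge it follows
  from~\eqref{nocreate}. We have seen that $e$ is tame in $G$.

  To prove (c), let $G-e\cong_S H-f$ with $H\in\F$. By~\eqref{partner}, the
  edge $f$ is reversible. It is also tame. Indeed, suppose that it lies in
  a non-top piece $D$ of height at least $\zeta$. If $D$ is not rare, then
  $f$ is soft. If $D$ is rare, then~\eqref{count} for $G$ and $e$ gives
  \[
    m_{H-f}(D)=m_{G-e}(D)\ge r(D)=m_H(D),
  \]
  and again $f$ is soft.

  So~\eqref{count} applies to both cards. As $r(A)$ is finite, the sets
  $P(G,e)$ and $P(H,f)$ contain equally many pieces of each type.
  By~\eqref{full} and the maximality of $n$, it follows that $H\in\F'$ and
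  that every top piece of $H$ contains an element of $P(H,f)$. By permuting
  pieces of equal type, we can choose an $S$-isomorphism
  $\theta:G-e\to H-f$ that maps $P(G,e)$ onto $P(H,f)$. Then $\theta$ maps
  $S^*\sm S$ onto the union of the kernels of the top pieces of $H$.
  Renaming these vertices according to $\theta$ gives an expansion $H^*$ of
  $H$ with $G^*-e\cong_{S^*}H^*-f$. By (c) for $\F^*$ we have
  $H^*\cong_{S^*}G^*$. Hence $H\cong_S G$, and so $H=G$.
\end{proof}

\medbreak

We now turn to vertex-cards.

\begin{lemma}\label{vertexlem}
  Let $H$ be an infinite rayless graph that is not isomorphic to a proper
  induced subgraph of itself. Then every graph $G$ with the same
  vertex-cards as $H$ is isomorphic to $H$.
\end{lemma}

The lemma implies Theorem~\ref{main}\,(ii). Indeed, both graphs in the
theorem are infinite and rayless, because their cards are. If they are not
isomorphic, then by the lemma each is isomorphic to an induced subgraph of
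one of its own vertex-cards. That card is isomorphic to an induced
subgraph of the other graph.

\begin{proof}[Proof of Lemma~\ref{vertexlem}]
  The graph $G$ is infinite and rayless too. By Lemma~\ref{kernel}, both
  $|K(G)|$ and $|K(H)|$ equal the largest size of the kernel of a
  vertex-card. Moreover, if $v\notin K(G)$, then any isomorphism
  $G-v\to H-w$ has $w\notin K(H)$ and maps $K(G)$ onto $K(H)$, and the same
  holds with $G$ and $H$ interchanged. In this proof, cards are obtained
  only by deleting vertices outside the kernel. We fix labellings of $G$
  and $H$ by a set $K$, and take pieces with respect to~$K$.

  An \emph{embedding} of one piece in another is an isomorphism onto an
  induced subgraph that maps $K$ onto $K$, not necessarily identically. It
  is \emph{proper} if it is not surjective, and two pieces are
  \emph{similar} if there is a surjective embedding between them. Then
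  \claim{rigid}{no piece of $H$ embeds properly in itself, and there is no
    infinite sequence of distinct pieces of $H$ each of which embeds in
    the next.}
  For the first statement, some power of a proper self-embedding would fix
  $K$ pointwise. It would then extend by the identity to an isomorphism of
  $H$ onto a proper induced subgraph. For the second, let $D_1,D_2,\dots$
  be such a sequence. Infinitely many of the composite embeddings
  $D_1\to D_j$ agree on $K$. Between the corresponding pieces $D_j$, the
  composite embeddings fix $K$ pointwise. Mapping each of these pieces into
  the next, and fixing the rest of $H$, gives the same contradiction.

  Write $M_G(D)$ and $M_H(D)$ for the numbers of pieces of $G$ and $H$
  similar to $D$. By~\eqref{rigid}, all the numbers $M_H(D)$ are finite,
  and some piece $Z$ of $H$ embeds properly in no piece of $H$. Every piece
  of $G$ is a piece of a card, and so embeds in a piece of $H$. Thus $Z$
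  embeds properly in no piece of $G$ either, and deleting a vertex from $G$
  or $H$ never creates a piece similar to $Z$. It follows that $M_G(Z)$ is
  finite. As both graphs have infinitely many pieces, $M_G(Z)$ and $M_H(Z)$
  both equal the largest number of pieces similar to $Z$ in a card. The
  cards with fewer such pieces are, for both graphs, exactly those in which
  the vertex is deleted from a piece similar to~$Z$.

  Let $D$ be a piece of $H$ not similar to $Z$. Let $\mu$ be the minimum,
  over all vertices $u$ of $Z-K$, of the number of pieces of $Z-u$ similar
  to $D$. Then $\mu\le1$, since a spanning tree of $Z-K$, being rayless, is
  a single vertex or has a leaf. Among the cards just described, the least
  number of pieces similar to $D$ is both $M_G(D)+\mu$ and $M_H(D)+\mu$.
  Hence $M_G(D)=M_H(D)$ for every piece $D$ of $H$. This implies that
  \claim{similar}{if two cards $G-v$ and $H-w$ are isomorphic, then $v$ and
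    $w$ lie in similar pieces.}
  Indeed, if $w$ lies in $D$, then by~\eqref{rigid} these cards have only
  $M_H(D)-1=M_G(D)-1$ pieces similar to $D$. In particular, every piece of
  $G$ is similar to a piece of $H$, and $m_G$ takes only finite values.

  It remains to match up the kernels. Let $\F$ be the finite set of all
  labellings of $G$ and $H$. Choose a finite set $T$ of types such that
  graphs in $\F$ whose multiplicities agree on $T$ have the same
  multiplicities everywhere. By~\eqref{rigid} and Ramsey's theorem, $H$ has
  pieces $D_1,D_2,\dots$ such that $D_i$ does not embed in $D_j$ for $i<j$.
  Let $O_j$ be the set of types of pieces similar to $D_j$; these sets are
  disjoint. Choose $j$ so large that $O_j\cap T=\emptyset$, and that any two
  graphs in $\F$ whose multiplicities agree on $O_1\cup\dots\cup O_{j-1}$
  also agree on $O_j$. Let $\F_0$ be the set of graphs in $\F$ that agree
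  with $H$ on $O_1\cup\dots\cup O_{j-1}$. Each of them has a piece of the
  type of $D_j$.

  For a vertex $u$ of $D_j-K$, let $x(u)$ be the vector that counts the
  pieces of $D_j-u$ of each type in $T$. By the spanning tree argument
  above, some $x(u)$ lies in $\N^T$. Choose $u$ so that $x(u)$ is
  lexicographically least among these. Choose $L\in\F_0$ with $m_L\res T$
  lexicographically least, and regard $D_j$ as a piece of $L$.

  The graph $L$ is a labelling of one of $G$ and $H$, and there is a
  labelling $L'$ of the other with $L-u\cong_K L'-u'$ for some $u'$.
  By~\eqref{similar}, the vertex $u'$ lies in a piece similar to $D_j$. So
  neither deletion changes a multiplicity on $O_1\cup\dots\cup O_{j-1}$,
  and $L'\in\F_0$. Therefore $m_{L'}(D_j)=m_L(D_j)$, which
  by~\eqref{rigid} exceeds $m_{L-u}(D_j)$. Hence $u'$ lies in a piece of
  exactly the type of $D_j$. Identifying this piece with $D_j$, we obtain
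  \[
    m_L\res T+x(u)=m_{L'}\res T+x(u'),
  \]
  so that $x(u')\in\N^T$. Now~\eqref{lead} and the choice of $T$ give
  $m_L=m_{L'}$. Since also $L[K]=L'[K]$, the graphs $G$ and $H$ are
  isomorphic by~\eqref{iso}.
\end{proof}

Finally, we show that twins do occur in Theorem~\ref{main}\,(ii).

\begin{proof}[Proof of Proposition~\ref{example}]
  Let $B$ be the countably infinite star with every edge subdivided once.
  For $j\ge1$, form $B_j$ by joining a new vertex to the centres of $j$
  disjoint copies of $B$. Let $\mathcal B$ be the set of isomorphism types
  of components of graphs obtained from some $B_j$ by deleting finitely
  many vertices, possibly none. This is a countable set of rayless trees,
  each with only finitely many vertices of infinite degree. It contains $B$
  and all the $B_j$, and it contains every component of every vertex-card
  of its members. Let $R$ be the disjoint union of $\aleph_0$ copies of
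  each tree in $\mathcal B\sm\{B\}$, and let $R^+$ be the disjoint union of
  $R$ and $\aleph_0$ copies of $B$.

  For $n\ge0$ we build a graph $G_n$ from a complete graph on a set $K$ of
  $k+1$ vertices. Add one copy of $R$ and $n$ copies of $B$, and join them
  completely to $K$. For each $x\in K$ add a copy of $R^+$, and join it
  completely to $K\sm\{x\}$. Then $G_n$ is countable, rayless and
  $k$-connected. The set $K$ consists of exactly those vertices that have
  infinitely many neighbours of infinite degree, and $n$ is the number of
  components of $G_n-K$ that are isomorphic to $B$ and completely joined to
  $K$. So $G_0$ and $G_1$ are not isomorphic.

  For $x\in K$ we have $G_0-x\cong G_1-x$, because in $G_1-x$ the extra
  copy of $B$ is absorbed by the copy of $R^+$ joined to $K\sm\{x\}$.

  Deleting a vertex from a copy of $R^+$ in $G_n$ leaves a graph isomorphic
  to $G_n$. Deleting a vertex from the copy of $R$ leaves $G_{n+j}$ for some
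  finite $j\ge0$. Every $j\ge1$ occurs infinitely often here, since $R$
  contains infinitely many copies of $B_j$. Deleting a vertex from the
  extra copy of $B$ in $G_1$ also leaves some $G_j$. For each of the
  infinitely many leaves of $B$ it leaves $G_0$, since $B$ minus a leaf is
  $B_1$.

  Thus, for both $G_0$ and $G_1$, the cards obtained by deleting a vertex
  outside $K$ are $G_0,G_1,G_2,\dots$, each with multiplicity $\aleph_0$.
  Hence $G_0$ is not reconstructible.
\end{proof}

\end{document}
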